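\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Gn}{\Gamma_{\rm n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wn}[1]{\|#1\|_{\rm w}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Persistence of the order parameter]{Persistence of the order parameter under the Bogoliubov--de-Gennes flow: inhomogeneous states and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the time-dependent Bogoliubov--de-Gennes equations at distance $O(h^2)$ from the critical temperature, for states whose free energy exceeds that of the normal state by at most $O(h^4)$. For translation-invariant states, the squared modulus of the order parameter is known to change by at most $O(h^{1/2})$. We remove the assumption of translation invariance: for periodic states of any period, in weak external fields, the squared $L^2$ norm of the order parameter changes by at most $O(h^{2/5})$, uniformly in time. No better exponent follows from the conservation of the free energy and the density of states. In the translation-invariant case we show that the exponent $1/2$ is attained by solutions, that the optimal exponent for thermal initial states is $1$, and that the known genericity assumption can be replaced by a necessary and sufficient condition.
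\end{abstract}

\maketitle

\section{Introduction}

Near the critical temperature, the equilibrium states of BCS theory \cite{BCS} are described by Ginzburg--Landau (GL) theory \cite{GL}. This was explained by Gor'kov \cite{Gorkov} and proved in \cite{FHSS}; see \cite{DHM} for more general magnetic fields and \cite{FHO} for critical points other than minimizers. A dissipative time-dependent GL equation has been proposed for the dynamics \cite{Schmid,melo}, although its range of validity has long been debated \cite{GE}. Frank, Hainzl, Schlein and Seiringer \cite{FHSchS} proved that it does not arise from the Bogoliubov--de-Gennes (BdG) equations for generic translation-invariant systems. If $|T-T_c|\le h^2$ and the initial free energy is at most $O(h^4)$ above that of the normal state, then the order parameter satisfies
\begin{equation}\label{old}
\big||\psi_t|^2-|\psi_0|^2\big|\le Ch^{1/2}\qquad\text{for all }t .
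\end{equation}
Numerical evidence is given in \cite{HaiSey}. We are not aware of a later improvement of \eqref{old}.

The proof of \eqref{old} uses one conserved quantity for each momentum. These quantities are lost once the order parameter varies in space, which is the situation GL theory was designed for. Our main result is that the obstruction persists nevertheless. The $L^2$ norm of the order parameter is almost conserved for general periodic states, also in external electric and magnetic fields. We also determine how far \eqref{old} itself can be improved. The exponent $1/2$ is optimal, it becomes $1$ for thermal initial states, and some bound of this type holds if and only if the coefficient of $\partial_t\psi$ in the formal GL equation is non-zero.

The idea that isospectrality near the Fermi sphere freezes the order parameter is due to \cite{FHSchS}. Our a priori bounds follow the strategy of \cite{FHSS}, with a proof that is uniform in the period. In place of the conserved quantities of \cite{FHSchS} we expand a single conserved trace of resolvent type, a device familiar from integrable equations \cite{KVZ}. For thermal states we use an energy--Casimir argument (see \cite{HMRW}). The lower bounds for solutions use a Laplace transform in time, as does the linearized theory of collisionless gap dynamics \cite{VK}.

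\section{Model and Main Results}

We work in three dimensions, with $p=-i\nabla$, chemical potential $\mu>0$, and
\[
\eps(k)=k^2-\mu,\qquad K_T(E)=\frac{E}{\tanh(E/2T)} .
\]
The interaction $V$ is real and even, and $|V(x)|\le C(1+|x|)^{-3}$. At the critical temperature $T_c$ the bottom of the spectrum of
\[
S=K(p)+V,\qquad K(k):=K_{T_c}(\eps(k)),
\]
is zero \cite{HHSS}. As in \cite{FHSchS}, we assume that $T_c>0$, that $S\ge0$ on $L^2(\R^3)$, and that the kernel of $S$ is spanned by one even function $\alpha_*$, which we take real and normalized. Put $v=K\hat\alpha_*=-\widehat{V\alpha_*}$. By the decay of $V$, both $v$ and $\hat\alpha_*$ lie in $H^3(\R^3)$, and so are bounded and Lipschitz. The genericity assumption of \cite{FHSchS} is
\begin{equation}\label{gen}
\sup_{k^2=\mu}|\hat\alpha_*(k)|>0 .
\end{equation}

Let $L>0$ be arbitrary; it may depend on $h$. An operator is periodic if it commutes with translations by $L\Z^3$. We write $\Tr$ for $(2\pi)^3$ times the trace per unit volume, so that $\Tr m(p)=\int m(k)\,dk$. The associated Schatten norms are $\|\cdot\|_r$, the operator norm is $\|\cdot\|_\infty$, and $\langle\alpha,\beta\rangle=\Tr\alpha^*\beta$. For periodic functions, $\|\phi\|_r$ is the $L^r$ norm with respect to the normalized measure on a cell. The inequalities of H\"older and Klein hold for $\Tr$, and
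\begin{equation}\label{KSS}
\|m(p)\phi(x)\|_r\le\|m\|_{L^r}\|\phi\|_r\qquad(r\ge2),
\end{equation}
with equality for $r=2$; see \cite[Sec.~3]{FHSS}.

A state is a periodic operator
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,\qquad \Tr(1+p^2)\gamma<\infty ,
\]
where the bar is complex conjugation of kernels. In particular $\alpha(x,y)=\alpha(y,x)$. Given bounded, real, periodic potentials $A$ and $W$, let $\hh=(p+A)^2+W-\mu$. The free energy is
\[
\F(\Gamma)=\Tr\hh\gamma+\langle\alpha,V\alpha\rangle+T\Tr\Gamma\ln\Gamma ,
\]
where $V\alpha$ has the kernel $V(x-y)\alpha(x,y)$. The normal state $\Gn$ has $\alpha=0$ and $\gamma=\gamma_{\rm n}=(1+e^{\hh/T})^{-1}$. The BdG equations read
\begin{equation}\label{BdG}
i\partial_t\Gamma_t=[H_t,\Gamma_t],\qquad H_t=\begin{pmatrix}\hh&2V\alpha_t\\ 2\overline{V\alpha_t}&-\bar\hh\end{pmatrix}.
\end{equation}
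This flow conserves $\F$ and conjugates $\Gamma_0$ by periodic unitaries. For general states we use only these two properties, and we take them as part of the definition of a solution (see \cite{BSS} for the Cauchy problem in a related setting). Two states are called \emph{isospectral} if they have the same density of states, that is, if $\Tr f(\Gamma)=\Tr f(\Gamma')$ for all continuous $f$ with $|f(x)|\le Cx(1-x)$. Thus $\Gamma_t$ and $\Gamma_0$ are isospectral.

Throughout, $h>0$ is small, $C_0$ is fixed, and
\[
|T-T_c|\le h^2,\qquad \|A\|_\infty\le C_0h,\qquad \|W\|_\infty\le C_0h^2 .
\]
This includes the fields $hA(hx)$ and $h^2W(hx)$ of \cite{FHSS}, but no slow variation is required. We consider states with
\begin{equation}\label{en}
\F(\Gamma)-\F(\Gamma_{\rm n})\le C_0h^4 .
\end{equation}
The order parameter is the periodic function
\[
\psi(y)=\frac{(2\pi)^{3/2}}{h}\int_{\R^3}\alpha_*(x-y)\,\alpha(x,y)\,dx .
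\]
For translation-invariant states it is constant and agrees with the order parameter of \cite{FHSchS}. The constants $C,c>0$ below, and the required smallness of $h$, depend only on $V$, $\mu$ and $C_0$ unless stated otherwise.

\begin{theorem}\label{main}
Assume \eqref{gen}. If $\Gamma$ and $\Gamma'$ are isospectral states satisfying \eqref{en}, then $\big|\|\psi\|_2^2-\|\psi'\|_2^2\big|\le Ch^{2/5}$. In particular, every solution of \eqref{BdG} whose initial state satisfies \eqref{en} obeys
\[
\big|\|\psi_t\|_2^2-\|\psi_0\|_2^2\big|\le Ch^{2/5}\qquad\text{for all }t .
\]
\end{theorem}

The proof also gives $\|\alpha\|_2^2=h^2\|\psi\|_2^2+O(h^4)$. So the theorem is a statement about the total pair density, and does not depend on our particular definition of $\psi$. Condition \eqref{en} allows any smooth macroscopic profile $\psi_0$, as the trial states of \cite{FHSS} show.

For comparison, in the macroscopic variables $(hx,h^2t)$ the time-dependent GL equation has the form $iD\,\partial_t\psi=\mathcal L\psi+b|\psi|^2\psi$. Here $\mathcal L$ is the linear GL operator, $b>0$, and, with a suitable normalization,
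\[
D=\lim_{\lambda\downarrow0}D_\lambda,\qquad D_\lambda=\int_{\R^3}\frac{\hat\alpha_*(k)\,v(k)}{2\eps(k)-i\lambda}\,dk .
\]
We have $\im D=\pi T_c\int\delta(\eps)\,\hat\alpha_*^2\,dk$, so \eqref{gen} is equivalent to $\im D>0$. When $\mathcal L>0$, as is the case above the critical temperature, this equation makes $\|\psi\|_2$ decay exponentially. Theorem~\ref{main} excludes such behavior for \eqref{BdG}.

The next two results concern translation-invariant states, with $A=W=0$.

\begin{theorem}\label{ti}
Consider translation-invariant solutions of \eqref{BdG} satisfying \eqref{en}. In {\rm(ii)} and {\rm(iii)}, let $C_0$ be large enough.
\begin{itemize}
\item[(i)] If $D\ne0$, then for all $t$
\[
\big||\psi_t|^2-|\psi_0|^2\big|\le C\big(h^{1/2}|\psi_0|^{1/2}+h^{2/3}\big).
\]
\item[(ii)] If $\im D>0$, then for every $\rho\in[0,1]$ there is a solution with $\psi_0=\rho+O(h)$ and
\[
\sup_t\big(|\psi_t|^2-|\psi_0|^2\big)\ge c\big(h^{1/2}\rho^{1/2}+h^{2/3}\big).
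\]
\item[(iii)] If $D=0$, there is a solution with $\psi_0=O(h)$ and $\sup_t|\psi_t|\ge c$.
\end{itemize}
\end{theorem}

Part (i) contains \eqref{old}, sharpens it for small $\psi_0$, and weakens the hypothesis \eqref{gen}. By (ii), the exponent in \eqref{old} cannot be increased. By (iii), the hypothesis $D\neq0$ is necessary, although we do not construct a potential with $D=0$.

The solutions in (ii) start with a perturbation concentrated near the Fermi sphere. Thermal states, such as those used in \cite{HaiSey}, behave better. For even $w\in L^2\cap L^\infty$ let
\[
\Gamma[w]=\frac1{1+e^{H/T}},\qquad H=\begin{pmatrix}\eps(p)&-2w(p)\\-2\overline{w(p)}&-\eps(p)\end{pmatrix}.
\]

\begin{theorem}\label{thermal}
Assume \eqref{gen}, fix $\rho>0$ and let $\Gamma_0=\Gamma[h\rho v]$. Then $\psi_0=\rho+O(h^2)$ and
\[
\big||\psi_t|^2-|\psi_0|^2\big|\le Ch\qquad\text{for all }t .
\]
If $T\ge T_c$, then $\inf_t|\psi_t|^2\le|\psi_0|^2-ch$. The constants depend on $\rho$.
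\end{theorem}

Finally, the first assertion of Theorem~\ref{main} is optimal.

\begin{theorem}\label{opt}
Assume \eqref{gen}. Let $V$ be radial, $A=W=0$, $L=1/h$, and let $C_0$ be large enough. Then there are isospectral states $\Gamma$ and $\Gamma'$ satisfying \eqref{en} with $\|\psi\|_2^2\ge ch^{2/5}$ and $\psi'=0$.
\end{theorem}

We do not claim that these two states lie on one trajectory. For general periodic \emph{solutions}, our results place the optimal exponent in $[2/5,1/2]$, and its exact value remains open.

\section{General Periodic States}

We use the following bound on the relative entropy
\[
\mathcal H(\Gamma,\Gamma')=\Tr\big[\Gamma(\ln\Gamma-\ln\Gamma')+(1-\Gamma)(\ln(1-\Gamma)-\ln(1-\Gamma'))\big]
\]
from \cite[Lemma~1]{FHSS}, in the form used in \cite{FHSchS}. If $\Gamma'=(1+e^{H/T})^{-1}$, then
\begin{equation}\label{ent}
T\mathcal H(\Gamma,\Gamma')\ge\Tr(\Gamma-\Gamma')K_T(H)(\Gamma-\Gamma')+\tfrac{4T}3\big\|\Gamma(1-\Gamma)-\Gamma'(1-\Gamma')\big\|_2^2 .
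\end{equation}
(This is Klein's inequality, combined with the fact that $x\ln x+(1-x)\ln(1-x)$, as a function of $(1-2x)^2$, has second derivative at least $1/6$.) We also note that $K_T\ge2T$ and $0\le\partial_TK_T\le2$.

\begin{proof}[Proof of Theorem~\ref{main}]
The proof has five steps. Assumption \eqref{gen} enters only in the fourth.

{\it Step 1. The external fields.} For $|s|\le1$ let
\[
\hh_s=(p+sA)^2+s^2W-\mu,\qquad \theta_s=\tanh(\hh_s/2T).
\]
Then $\hh_1=\hh$ and $\overline{\hh_s}=\hh_{-s}$. For a multi-index $\nu$, let $Z^{(\nu)}$ be the operator with kernel $(x-y)^\nu Z(x,y)$. If $g(E)$ is $\tanh(E/2T)-1$ or $K_T(E)-E$, then
\begin{equation}\label{fields}
\|\partial_s^j\,g(\hh_s)^{(\nu)}\|_\infty\le Ch^j\qquad(j\le2,\ |\nu|\le2).
\end{equation}
Indeed, $g$ and its derivatives decay exponentially as $E\to+\infty$. Hence $e^{ib\cdot x}g(\hh_s)e^{-ib\cdot x}=\tilde g(R)$ for some $\tilde g\in C_c^\infty(\R)$, where $R=((p-b+sA)^2+s^2W+1)^{-1}$. The resolvent identity gives $\|\partial_b^\nu\partial_s^jR\|_\infty\le Ch^j$. Writing $\tilde g$ as a Fourier integral and applying Duhamel's formula to $e^{itR}$, we obtain the same bound for $\tilde g(R)$. At $b=0$ this is \eqref{fields}.

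If $u$ is real, then $\langle u,K_T(\hh_s)u\rangle$ is even in $s$. Together with \eqref{fields}, this shows that $\mathcal K=K_T(\hh)-K(p)$ satisfies
\begin{equation}\label{Kdiff}
|\langle u,\mathcal Ku'\rangle|\le Ch\|u\|_{H^1}\|u'\|_{H^1},\qquad
|\langle u,\mathcal Ku\rangle|\le Ch^2\|u\|_{H^1}^2\ \text{ for real }u .
\end{equation}

{\it Step 2. A priori bounds.} Let $\Gamma$ satisfy \eqref{en}, put $\Psi=h\psi$, and write
\[
\gamma=\gamma_{\rm n}+\eta,\qquad \alpha=\hat\alpha_*(p)\Psi(x)+\xi .
\]
For each $y$, the column $\xi(\cdot,y)$ is orthogonal to $\alpha_*(\cdot-y)$. In particular $\|\alpha\|_2^2=\|\Psi\|_2^2+\|\xi\|_2^2$. Fix $\chi\in C_c^\infty(\R^3)$ with $0\le\chi\le1$, equal to $1$ near the origin and supported in a sufficiently small ball. Define the function $\phi=\chi(p)\Psi$. We claim that
\begin{equation}\label{apri}
\begin{gathered}
\|\eta\|_2+\|\xi\|_2+\|\nabla\phi\|_2+\|\Psi-\phi\|_2\le Ch^2,\\
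\|\phi\|_2\le\|\phi\|_4\le Ch,\qquad\|\phi\|_\infty\le C .
\end{gathered}
\end{equation}

Since $\F(\Gamma)-\F(\Gn)=\frac T2\mathcal H(\Gamma,\Gn)+\langle\alpha,V\alpha\rangle$, inequality \eqref{ent} gives
\[
C_0h^4\ge\langle\alpha,(S+\mathcal K)\alpha\rangle+2T\|\eta\|_2^2+\tfrac{2T}3\|\Gamma(1-\Gamma)-\Gn(1-\Gn)\|_2^2 .
\]
Here $S+\mathcal K$ acts on each column $\alpha(\cdot,y)$, with the potential centered at $y$. Zero is an isolated eigenvalue of $S$, so $\langle u,Su\rangle\ge c\|u\|_{H^1}^2$ for $u\perp\alpha_*$. Using \eqref{Kdiff} and the fact that $\alpha_*$ is real, we see that the first term is at least $c\|\xi\|_2^2-Ch^2\|\Psi\|_2^2$. The upper left entry of $\Gamma(1-\Gamma)-\Gn(1-\Gn)$ differs from $-\alpha\alpha^*$ by at most $3\|\eta\|_2$ in the norm $\|\cdot\|_2$. Therefore
\[
\|\eta\|_2^2+\|\xi\|_2^2+\|\alpha\|_4^4\le C\mathcal E,\qquad\mathcal E:=h^4+h^2\|\Psi\|_2^2 .
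\]

The symmetry of $\alpha$ gives $\|[\hat\alpha_*(p),\Psi]\|_2\le2\|\xi\|_2$. In terms of the Fourier coefficients of $\Psi$, this reads
\[
\sum_q|\Psi_q|^2\int\alpha_*(x)^2|e^{iq\cdot x}-1|^2dx\le4\|\xi\|_2^2 .
\]
The integral is at least $c\min\{q^2,1\}$. Hence $\|\nabla\phi\|_2+\|\Psi-\phi\|_2\le C\|\xi\|_2$.

Next, $\phi(z)$ is a constant times the ordinary trace of $\check\chi(z-x)\hat\alpha_*(p)\alpha$. With $\langle x\rangle=(1+x^2)^{1/2}$, the operator $\check\chi(-x)\hat\alpha_*(p)$ is the product of the Hilbert--Schmidt operators $\check\chi(-x)\langle p\rangle^{-2}\langle x\rangle^2$ and $\langle x\rangle^{-2}\langle p\rangle^2\hat\alpha_*(p)$. Its trace norm is invariant under translations, and $\|\alpha\|_\infty\le1$. Thus $\|\phi\|_\infty\le C$.

Let $\beta_0=\hat\alpha_*(p)\phi(x)$. Then $\|\alpha-\beta_0\|_\infty\le C$ and $\|\alpha-\beta_0\|_2^2\le C\mathcal E$, so $\|\beta_0\|_4^4\le C\mathcal E$. On the other hand, since $\chi$ has small support,
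\[
\|\beta_0\|_4^4=\|\beta_0\beta_0^*\|_2^2=\sum_q\big|(|\phi|^2)_q\big|^2\int\hat\alpha_*(k)^2\hat\alpha_*(k+q)^2dk\ge c\|\phi\|_4^4 .
\]
It follows that $\|\Psi\|_2^2\le C(\mathcal E^{1/2}+\mathcal E)$. Inserting this in the definition of $\mathcal E$ gives $\mathcal E\le Ch^4$, which proves \eqref{apri}.

{\it Step 3. Localization near the Fermi sphere.} Let $h\le\delta\le1$ and $B_s=\theta_s^2+\delta^2$. By \eqref{fields}, $\|\theta_s-\theta_0\|_\infty\le C\delta$. Moreover $\int_{|\eps|\le\mu/2}B_0^{-1}dk\le C/\delta$, and $B_0^{-1}\le C$ elsewhere. Since $\|\hat u\|_\infty\le C\|\langle x-y\rangle^2u\|_{L^2}$ for every fixed $y$, we obtain
\begin{equation}\label{loc}
\|(\theta_s\pm i\delta)^{-1}u\|_{L^2}\le C\|(\theta_0\pm i\delta)^{-1}u\|_{L^2}\le C\delta^{-1/2}\|\langle x-y\rangle^2u\|_{L^2}.
\end{equation}
Applying this to the columns of a periodic operator $Z$ gives
\begin{equation}\label{loc2}
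\|B_s^{-1}Z\|_2\le C\delta^{-3/2}\wn Z,\qquad \wn Z:=\sum_{|\nu|\le2}\|Z^{(\nu)}\|_2 .
\end{equation}

Let $\beta=\frac12(\hat\alpha_*(p)\phi+\phi\,\hat\alpha_*(p))$, which has a symmetric kernel. We claim that
\begin{equation}\label{beta}
\wn\beta\le Ch,\qquad\wn{\beta-\beta_0}+\wn{\beta\beta^*}+\wn{\theta_1\beta-\beta\theta_{-1}}\le Ch^2 .
\end{equation}
The operation $Z\mapsto Z^{(\nu)}$ is an iterated commutator with $x$. It obeys the Leibniz rule, annihilates $\phi$ for $\nu\ne0$, and differentiates functions of $p$. Since $\partial^\nu\hat\alpha_*\in H^1\subset L^2\cap L^4$ for $|\nu|\le2$, the bounds on $\beta$ and $\beta\beta^*$ follow from \eqref{KSS} and \eqref{apri}. Expanding $\phi$ in a Fourier series, one finds
\begin{align*}
\|[m(p),\phi]\|_2&\le\|\nabla m\|_{L^2}\|\nabla\phi\|_2,\\
\|m(p)[n(p),\phi]\|_2&\le\|m\|_{L^2}\|\nabla n\|_{L^\infty}\|\nabla\phi\|_2 .
\end{align*}
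These inequalities bound $\wn{\beta-\beta_0}$ and $\wn{[\theta_0,\beta]}$ by $Ch^2$. Finally, by \eqref{fields}, the terms $(\theta_1-\theta_0)\beta$ and $\beta(\theta_{-1}-\theta_0)$ have norm $\wn{\cdot}$ at most $Ch\wn\beta$. This proves \eqref{beta}.

{\it Step 4. Expansion of a conserved trace.} Define
\[
f(x)=\frac{(1-x^2)^2}{x^2+\delta^2}=\frac{(1+\delta^2)^2}{x^2+\delta^2}+x^2-2-\delta^2
\]
and
\[
G=1-2\Gamma,\qquad G_{\rm n}=\begin{pmatrix}\theta_1&0\\0&-\theta_{-1}\end{pmatrix},\qquad
G_\beta=\begin{pmatrix}\theta_1&-2\beta\\-2\bar\beta&-\theta_{-1}\end{pmatrix}.
\]
The number $\Tr f(G)$ is the same for isospectral states. We first compute $\Tr f(G_\beta)$.

The first row of $Y=G_\beta^2-G_{\rm n}^2$ is $\big(4\beta\beta^*,\,-2(\theta_1\beta-\beta\theta_{-1})\big)$. The entries of the second row are, up to sign, the complex conjugates of these. Since $\theta_s-1$ and $\beta$ are Hilbert--Schmidt, $Y$ is trace class. With $\mathbb B=G_{\rm n}^2+\delta^2=\diag(B_1,B_{-1})$, the resolvent identity gives
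\[
f(G_\beta)-f(G_{\rm n})=Y-(1+\delta^2)^2\Big(\mathbb B^{-1}Y\mathbb B^{-1}-\mathbb B^{-1}Y\frac1{G_\beta^2+\delta^2}Y\mathbb B^{-1}\Big).
\]
By \eqref{loc2} and \eqref{beta}, the last term has trace at most $C\delta^{-2}\|\mathbb B^{-1}Y\|_2^2\le C\delta^{-5}h^4$. Also $\Tr Y=8\|\beta\|_2^2=O(h^2)$, and
\[
\Tr\mathbb B^{-1}Y\mathbb B^{-1}=8\|B_1^{-1}\beta\|_2^2=8\|B_1^{-1}\beta_0\|_2^2+O(\delta^{-3}h^3).
\]

Now $\|B_1^{-1}\beta_0\|_2^2$ is the average over $y$ of $|\phi(y)|^2J_y(1)$, where
\[
J_y(s)=\big\langle\alpha_*(\cdot-y),\,(\theta_s+i\delta)^{-2}(\theta_s-i\delta)^{-2}\alpha_*(\cdot-y)\big\rangle .
\]
Because $\alpha_*$ is real, $J_y$ is even in $s$. Each term of $J_y''$ contains either six resolvents and two factors $\partial_s\theta_s$, or five resolvents and one factor $\partial_s^2\theta_s$. We estimate the two outer resolvents by \eqref{loc} and the others by $\delta^{-1}$. This gives $|J_y''|\le C\delta^{-5}h^2$, and hence
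\[
J_y(1)=J+O(\delta^{-5}h^2),\qquad J=\int\frac{\hat\alpha_*^2}{(\theta_0^2+\delta^2)^2}\,dk .
\]
The number $J$ does not depend on the state. By \eqref{gen} and the continuity of $\hat\alpha_*$, it satisfies $J\ge c\delta^{-3}$ for small $\delta$. Altogether,
\begin{equation}\label{expand}
\Tr f(G_\beta)=\Tr f(G_{\rm n})-8(1+\delta^2)^2J\|\phi\|_2^2+O\big(h^2+\delta^{-3}h^3+\delta^{-5}h^4\big).
\end{equation}

{\it Step 5. Conclusion.} The first inequality in \eqref{loc} gives
\[
\Tr f(G_{\rm n})\le C\|(\theta_0+i\delta)^{-1}(1-\theta_1^2)\|_2^2\le C\int_{|\eps|\le\mu/2}\frac{dk}{B_0}+C\|1-\theta_1^2\|_2^2\le\frac C\delta .
\]
In the last step we used $0\le1-\theta_1^2\le C(\hh+\mu+1)^{-1}\le C(p^2+1)^{-1}$. By \eqref{expand}, also $\Tr f(G_\beta)\le C/\delta$.

On the real line, $|f''|\le C\delta^{-4}$ and $(f')^2\le C\delta^{-4}f$. In particular $\|f'(G_\beta)\|_2\le C\delta^{-5/2}$. By \eqref{apri} and \eqref{beta}, $\|G-G_\beta\|_2\le Ch^2$. Klein's inequality, applied to both signs of $|f(x)-f(y)-f'(y)(x-y)|\le C\delta^{-4}(x-y)^2$, therefore yields
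\[
|\Tr f(G)-\Tr f(G_\beta)|\le C\big(\delta^{-5/2}h^2+\delta^{-4}h^4\big).
\]
We combine this with \eqref{expand} and $\|\phi\|_2^2=h^2\|\psi\|_2^2+O(h^3)$ to get
\[
\|\psi\|_2^2=\frac{\Tr f(G_{\rm n})-\Tr f(G)}{8(1+\delta^2)^2Jh^2}+O\big(\delta^{1/2}+h^2\delta^{-2}\big).
\]
The fraction is the same for $\Gamma$ and $\Gamma'$. The theorem follows on taking $\delta=h^{4/5}$.
\end{proof}

\section{The Translation-Invariant Case}

From now on $A=W=0$. We work in momentum space and drop the hats. Integrals are over $k\in\R^3$, and $\|\cdot\|$ is the $L^2$ norm. The interaction acts by convolution and maps $L^2$ boundedly to $L^2\cap L^\infty$.

We begin with a lemma on Gibbs states, allowing for a total pair momentum $2q$, which will be needed in Section~\ref{sec:opt}. Let $\Gamma[w,q]$ be defined like $\Gamma[w]$, but with $w(p)$ replaced by $e^{iq\cdot x}w(p)e^{iq\cdot x}$.

\begin{lemma}\label{gibbs}
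Let $w\in L^2\cap L^\infty$ be even, and let $\tau:=h^2+q^2+\|w\|_\infty^2\le1$. The pairing operator of $\Gamma[w,q]$ is $e^{iq\cdot x}(Mw)(p)e^{iq\cdot x}$, with a function $M>0$ satisfying $|M-1/K|\le C\tau$. Moreover, for every $a\in\C$,
\[
\F(\Gamma[w,q])-\F(\Gn)\le C\big(\|w-av\|^2+\tau\|w\|^2\big).
\]
\end{lemma}

\begin{proof}
Conjugation by $\diag(e^{iq\cdot x},e^{-iq\cdot x})$ turns the Hamiltonian into multiplication by
\begin{equation}\label{FF}
X+\begin{pmatrix}Z&-2w\\-2\bar w&-Z\end{pmatrix},\qquad X=2k\cdot q,\qquad Z=\eps+q^2 .
\end{equation}
Its eigenvalues are $X\pm E$, with $E=(Z^2+4|w|^2)^{1/2}$. The formula for the pairing operator follows, with $M=M(E,X)$ given by
\[
M(E,X)=\frac1{2E}\int_{-E}^{E}\vartheta'(X+s)\,ds,\qquad\vartheta(s)=\tanh(s/2T).
\]
This function is even in each variable and has bounded derivatives, so it is Lipschitz in both $E$ and $E^2$. Hence $|M(E,X)-M(\eps,X)|\le C\tau$. Next, $|\partial_X^2M(\eps,X)|\le C(1+|\eps|)^{-1}$ and $X^2\le C(1+|\eps|)q^2$. Since $M(\eps,0)=1/K_T(\eps)$, we get $|M-1/K|\le C\tau$.

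Let $M_s$ be the function $M$ for $sw$, $0\le s\le1$. The state $\Gamma[sw,q]$ minimizes the non-interacting free energy plus the linear pairing term. Differentiating the minimum in $s$ and integrating gives
\[
\tfrac T2\mathcal H(\Gamma[w,q],\Gn)=2\int|w|^2\Big(M_1-\int_0^1sM_s\,ds\Big)=\int\frac{|w|^2}K+O(\tau\|w\|^2).
\]
Adding the interaction energy $\langle Mw,VMw\rangle$, we obtain $\langle w/K,S\,w/K\rangle+O(\tau\|w\|^2)$. Since $S(v/K)=0$, the first term is at most $C\|w-av\|^2$.
\end{proof}

In the rest of this section, let $\theta=\tanh(\eps/2T_c)$ and write
\[
\alpha_t=a_t\alpha_*+\xi_t,\qquad a_t=h\psi_t,\qquad 1-\gamma_t(k)-\gamma_t(-k)=\theta-2\eta_t .
\]
The off-diagonal part of \eqref{BdG} is
\begin{equation}\label{eq}
i\partial_t\alpha_t=2\theta S\alpha_t-4\eta_tV\alpha_t .
\end{equation}
The nonlinear terms in \eqref{BdG} are now bounded bilinear maps on $L^2$, so Picard iteration gives a unique solution. It is global because $0\le\Gamma_t(k)\le1$. For the initial states $\Gamma[w]$ we have $\eps\alpha_0\in L^2$, so the solution is differentiable in $L^2$ and conserves $\F$.

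By \eqref{apri}, which does not use \eqref{gen}, a solution satisfying \eqref{en} obeys
\begin{equation}\label{apri2}
|a_t|+\|V\alpha_t\|_\infty\le Ch,\qquad\|\xi_t\|+\|\eta_t\|\le Ch^2
\end{equation}
for all $t$. As observed in \cite{FHSchS}, the conservation of the eigenvalues of $\Gamma_t(k)$ means that
\begin{equation}\label{spin}
|\alpha_t|^2-|\alpha_0|^2=(\eta_t-\eta_0)(\theta-\eta_t-\eta_0).
\end{equation}
The next lemma refines the argument of \cite{FHSchS} by keeping track of differences.

\begin{lemma}\label{shell}
Assume \eqref{gen} and \eqref{en}. Fix $t$, and multiply $\alpha_0$ and $\alpha_t$ by constant phases so that $a_0,a_t\ge0$. Let $\sigma=a_t+a_0$ and $\Theta=\|\xi_t-\xi_0\|+\|\eta_t-\eta_0\|$. There is a constant $C_1$ such that, if $\sigma\ge C_1h^{4/3}$, then
\[
|a_t-a_0|\le C\sigma^{-1/2}\Theta .
\]
\end{lemma}

\begin{proof}
Put $b=a_t-a_0$. The left side of \eqref{spin} is the real part of $\overline{(b\alpha_*+\xi_t-\xi_0)}\,(\sigma\alpha_*+\xi_t+\xi_0)$. We integrate \eqref{spin} over $\{|\eps|\le\sigma\}$. On this set $c\sigma\le\int\alpha_*^2\le C\sigma$ and $\int\theta^2\le C\sigma^3$. By \eqref{apri2},
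\[
c|b|\sigma^2\le C|b|\sigma^{1/2}h^2+C\Theta(\sigma^{3/2}+h^2).
\]
If $C_1$ is large, the first term on the right can be absorbed on the left, and $h^2\le\sigma^{3/2}$.
\end{proof}

For the lower bounds we use the time average $\tilde u=\lambda\int_0^\infty e^{-\lambda t}u_t\,dt$.

\begin{lemma}\label{laplace}
Let $\Gamma_0=\Gamma[w]$, where $w=av+\zeta$ with $|a|+\|\zeta\|_\infty\le Ch$ and $\|\zeta\|\le Ch^2$. For $h^2\le\lambda\le1/2$,
\[
D_\lambda(\tilde a-a_0)=\int\frac{\alpha_*\zeta}{2\eps-i\lambda}+\frac P{i\lambda}+\mathcal R,\qquad P=\int vw\Big(\frac1K-M\Big).
\]
Here, with $N_t=\eta_tV\alpha_t-\eta_0V\alpha_0$,
\[
|\mathcal R|\le C\lambda^{-3/2}\|\tilde N\|+C|\ln\lambda|\,\big(\|\tilde\xi-\xi_0\|+\|\zeta\|+h^3\big).
\]
\end{lemma}

\begin{proof}
We have $\alpha_0=Mw$ and $\theta-2\eta_0=\eps M$. So the right side of \eqref{eq} at $t=0$ equals $2\eps Mr$, where
\begin{equation}\label{res}
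r=w+V\alpha_0=\zeta+V(\alpha_0-a\alpha_*),\qquad\|\alpha_0-a\alpha_*\|\le C(\|\zeta\|+h^3),
\end{equation}
by Lemma~\ref{gibbs}. For $u_t=\alpha_t-\alpha_0$, averaging \eqref{eq} gives
\[
(2\eps-i\lambda)\tilde u+2\theta V\tilde u=4\tilde N-2\eps Mr .
\]
Multiply by $v/(2\eps-i\lambda)$ and integrate. Since $\theta v=\eps\alpha_*$ and $\int\alpha_*V\tilde u=-\int v\tilde u$, the left side becomes $i\lambda\int\alpha_*V\tilde u/(2\eps-i\lambda)$. Inserting $V\tilde u=-(\tilde a-a_0)v+V(\tilde\xi-\xi_0)$, we find
\[
i\lambda D_\lambda(\tilde a-a_0)=\int\frac{2\eps\,vMr}{2\eps-i\lambda}-4\int\frac{v\tilde N}{2\eps-i\lambda}+i\lambda\int\frac{\alpha_*V(\tilde\xi-\xi_0)}{2\eps-i\lambda}.
\]
Since $\|vM-\alpha_*\|\le Ch^2$, the first integral equals
\[
\int\alpha_*r+i\lambda\int\frac{\alpha_*r}{2\eps-i\lambda}+O(h^2\|r\|),
\]
and $\int\alpha_*r=\int\alpha_*(w-K\alpha_0)=P$. The lemma now follows from \eqref{res} and the bounds $\|v/(2\eps-i\lambda)\|\le C\lambda^{-1/2}$ and $\int|\alpha_*/(2\eps-i\lambda)|\le C|\ln\lambda|$.
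\end{proof}

\begin{proof}[Proof of Theorem~\ref{ti}]
(i) Suppose first that $\im D>0$. In the notation of Lemma~\ref{shell}, $\Theta\le Ch^2$. Whether or not $\sigma\ge C_1h^{4/3}$, it follows that $|a_t-a_0|\le Ch^{4/3}$ and $|a_t^2-a_0^2|\le Ch^2(\sigma+h^{4/3})^{1/2}$. Since $\sigma\le2a_0+Ch^{4/3}$, this is the claim.

Now suppose that $\im D=0$. Then $\alpha_*$ vanishes on the Fermi sphere, so $\varphi=\alpha_*/\theta$ lies in $L^2\cap L^\infty$, and $D=\frac12\int\alpha_*\varphi$. The particle number is conserved, because $\partial_t\int\gamma_t=4\im\langle\alpha_t,V\alpha_t\rangle=0$. Thus $\int(\eta_t-\eta_0)=0$. The region $|\eps|\le\delta$ contributes $O(\delta^{1/2}h^2)$ to this integral. Elsewhere we use \eqref{spin} in the form
\[
\eta_t-\eta_0=\theta^{-1}\big(|\alpha_t|^2-|\alpha_0|^2+\eta_t^2-\eta_0^2\big).
\]
With \eqref{apri2} this gives
\[
\big(|a_t|^2-|a_0|^2\big)\big(2D+O(\delta)\big)=O\big(\delta^{1/2}h^2+h^3+h^4/\delta\big).
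\]
Taking $\delta=h^{4/3}$, we obtain $\big||\psi_t|^2-|\psi_0|^2\big|\le Ch^{2/3}$.

(ii) Let $\ell=h\rho+h^{4/3}$ and $\lambda=\Lambda\ell$, where $\Lambda\ge1$ will be fixed independently of $h$. Take $\Gamma_0=\Gamma[w]$ with $w=h\rho v+\zeta$ and
\[
\zeta=\frac{D_\lambda}{|D_\lambda|}\,h^2\lambda^{-3/2}(2\eps-i\lambda)\,\alpha_*\,1_{\{|\eps|\le\lambda\}} .
\]
Then $\|\zeta\|\le Ch^2$ and $\|\zeta\|_\infty\le Ch^2\lambda^{-1/2}\le C\ell$. Here and below $C$ does not depend on $\Lambda$, provided $h$ is small in terms of $\Lambda$. By Lemma~\ref{gibbs}, \eqref{en} holds and $a_0=h\rho+O(h^2)$. By (i), $|a_t|\le C\ell$. Hence $\|N_t\|\le Ch^2\ell$, and also $|P|\le Ch^2\ell$. Since $\int_{|\eps|\le\lambda}\alpha_*^2\ge c\lambda$, Lemma~\ref{laplace} gives
\[
|D_\lambda|\re(\tilde a-a_0)\ge h^2\lambda^{-1/2}\big(c-C/\Lambda\big)-Ch^2|\ln\lambda| .
\]
Fix $\Lambda$ large. For small $h$ there is then a time $t$ at which
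\[
|a_t|\ge\re a_t\ge h\rho+ch^2\ell^{-1/2}.
\]
Therefore $|a_t|^2-|a_0|^2\ge ch^2\ell^{-1/2}(h\rho+h^2\ell^{-1/2})\ge ch^2\ell^{1/2}$, as claimed.

(iii) If $D=0$, then $\varphi=\alpha_*/\theta$ is orthogonal to $\alpha_*$. Hence $\varphi=Sg$ for a real function $g$, and $m=\int g\varphi>0$. Note that $Kg=\varphi-Vg\in L^2\cap L^\infty$. Take $\Gamma_0=\Gamma[h^2\varphi]$, which satisfies \eqref{en} and $a_0=O(h^2)$. Let $Q_t=\int\varphi\alpha_t$. Then $Q_0=h^2\int M\varphi^2\ge ch^2$. By \eqref{eq} and $S\alpha_*=0$,
\[
i\partial_tQ_t=-4\int\varphi\,\eta_tV\alpha_t=O(h^3).
\]
Next we test \eqref{eq} against $g_h=\theta^{-1}g\,1_{\{|\eps|>h\}}$. We have $\|g_h\|\le Ch^{-1/2}$ and $\|K(g-\theta g_h)\|\le Ch^{1/2}$. Since $S\alpha_t=S\xi_t$, it follows that
\[
i\partial_t\int g_h\alpha_t=2Q_t+O(h^{5/2}),\qquad\int g_h\alpha_t=ma_t+O(h^{3/2}).
\]
Hence $ima_t=2Q_0t+O(h^3t^2+h^{5/2}t+h^{3/2})$. At $t=t_0/h$, with $t_0>0$ small and fixed, this gives $|a_t|\ge ch$.
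\end{proof}

\begin{proof}[Proof of Theorem~\ref{thermal}]
We have $w=h\rho v$ and $\zeta=0$. By Lemma~\ref{gibbs} and \eqref{res}, condition \eqref{en} holds with a constant depending on $\rho$. Moreover $a_0=h\rho+O(h^3)$ is real, and $\|\xi_0\|+\|r\|\le Ch^3$.

{\it Step 1. Upper bound.} Fix $t$ and rotate the phase of $\alpha_t$ so that $a_t\ge0$. This does not change $\F$. Since $\Gamma_0$ is a Gibbs state, we have, with $u=\alpha_t-\alpha_0$,
\[
0=\F(\Gamma_t)-\F(\Gamma_0)=\tfrac T2\mathcal H(\Gamma_t,\Gamma_0)+\langle u,Vu\rangle+2\re\langle u,r\rangle .
\]
We apply \eqref{ent}. The operator $K_T(H)$ is the scalar $K_T(E)$, which is at least $\max\{K-2h^2,2T\}$. Together with the spectral gap of $S$, this gives
\[
c\,\Theta^2\le2h^2\|u\|^2+Ch^3\|u\| .
\]
By Lemma~\ref{shell}, $\|u\|\le Ch^{-1/2}\Theta$. Hence $\Theta\le Ch^{5/2}$, and then $|a_t-a_0|\le Ch^2$. This proves the upper bound.

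{\it Step 2. Lower bound.} We now return to the unrotated solution. Step 1 shows that $\|\xi_t\|+\|\eta_t-\eta_0\|\le Ch^{5/2}$. By \eqref{eq}, $|\partial_ta_t|\le C(\|\xi_t\|+h^3)$, so $|a_t-a_0|\le Ch^{5/2}t$. Consequently
\[
\|N_t\|\le\|(\eta_t-\eta_0)V\alpha_t\|+\|\eta_0V(\alpha_t-\alpha_0)\|\le Ch^{7/2}(1+ht).
\]
For $T\ge T_c$ we have $M\le1/K_{T_c}(E)\le 1/K$, and $1/K-M\ge cw^2$ on any fixed bounded set. Hence $P\ge ch^3$. Take $\lambda=\Lambda h$ with $\Lambda\ge1$. Since $\re(iD)^{-1}=-|D|^{-2}\im D<0$, Lemma~\ref{laplace} gives
\[
\re(\tilde a-a_0)\le-ch^2\Lambda^{-1}+Ch^2\Lambda^{-3/2}+Ch^{5/2}|\ln h| .
\]
The time average of $|a_t|^2-a_0^2=2a_0\re(a_t-a_0)+|a_t-a_0|^2$ is therefore at most
\[
-h^3\big(c\Lambda^{-1}-C\Lambda^{-3/2}-C\Lambda^{-2}-Ch^{1/2}|\ln h|\big).
\]
Choosing $\Lambda$ large and then $h$ small completes the proof.
\end{proof}

\section{Optimality of the Exponent $2/5$}\label{sec:opt}

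For Theorem~\ref{opt} we use a state of Fulde--Ferrell type \cite{FF}, in which the pairs move. Their Doppler shift depends on the direction on the Fermi sphere and smears out the gap. The density of states is then so close to the normal one that a state without pairing can reproduce it at a small cost in free energy.

\begin{proof}[Proof of Theorem~\ref{opt}]
{\it Step 1. The state with pairing.} Let $a=h^{6/5}$ and $q=(\kappa,0,0)$, where $\kappa\in2\pi h\Z$ and $h^{4/5}\le\kappa\le2h^{4/5}$. With $X$, $Z$ and $E$ as in \eqref{FF}, define
\[
U=2\kappa(\sqrt\mu-2\kappa),\qquad\Sigma=\{|Z|\le U/2\},\qquad R=\Sigma\cap\{|X|\le U\}.
\]
Since $V$ is radial, $v$ has a constant value $v_F\ne0$ on the Fermi sphere. Let $w=av_F$ on $\Sigma$ and $w=av$ elsewhere, and let $\Gamma=\Gamma[w,q]$. Then $\|w-av\|^2\le Ca^2\kappa^3$. By Lemma~\ref{gibbs}, $\F(\Gamma)-\F(\Gn)\le Ca^2\kappa^2\le Ch^4$ and $\|\alpha\|_2^2\ge ca^2$. By \eqref{apri}, $\|\psi\|_2^2\ge ch^{2/5}$.

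Put $Z_0=Z$, $Z_1=\sgn(Z)E$ and $\omega_j=X+Z_j$. Then $\omega_0(k)=\eps(k+q)$, and the eigenvalues of \eqref{FF} are $\omega_1(k)$ and $-\omega_1(-k)$. Suppose that $\omega'$ is equimeasurable with $\omega_1$. Then the translation-invariant state $\Gamma'$ with
\[
\alpha'=0,\qquad\gamma'(k+q)=\big(1+e^{\omega'(k)/T}\big)^{-1}
\]
is isospectral to $\Gamma$. Since $\ln(1+e^{-x})$ has bounded second derivative, $\F(\Gamma')-\F(\Gn)\le C\|\omega'-\omega_0\|^2$. It remains to find such an $\omega'$ with $\|\omega'-\omega_0\|^2\le Ch^4$.

Outside $R$ we take $\omega'=\omega_1$. After integration over the azimuthal angle, $dk=\pi\,dZ\,dk_1$. For fixed $Z\in[-U/2,U/2]$, the variable $k_1$ ranges over an interval that contains $\{|X|\le U\}$ and exceeds it in length by $O(\kappa)$. Since $|Z_1-Z_0|\le4w^2/E$, we get
\[
\int_{\R^3\setminus R}|\omega_1-\omega_0|^2\le C\big(a^4/\kappa+\kappa a^3\big)\le Ch^4 .
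\]

{\it Step 2. Rearrangement on $R$.} Regard $R$, with normalized Lebesgue measure, as a probability space. Then $X$ and $Z_0$ are independent and uniformly distributed on $[-U,U]$ and $[-U/2,U/2]$, respectively. Moreover $Z_1=\sgn(Z_0)(Z_0^2+g^2)^{1/2}$ with $g=2a|v_F|\ll U$. Both $\omega_j$ have symmetric laws, and for $y\le U$
\[
\mathbb P(\omega_j\le y-U)=\frac{I_j(y)}{2U},\qquad I_j(y)=\mathbb E(y-Z_j)_+ .
\]
By symmetry, $I_j(y)=y+I_j(-y)$, and $I_j(U)=U$. Using $|Z_1-Z_0|\le g^2/|Z_1|$, we find for $0<|y|\le U$ that
\[
0\le I_1(y)-I_0(y)\le\mathbb E\big[(Z_1-Z_0)1_{\{Z_1>|y|\}}\big]\le\frac{g^2}U\int_0^{U}\frac{dz}{\max\{z,|y|\}} .
\]
The right side equals $\Delta(y):=g^2U^{-1}(1+\ln(U/|y|))$.

For $\min Z_1<y\le U$ define $y'\ge y$ by $I_0(y')=I_1(y)$. We claim that $y'-y\le4\Delta(y)$. If $y\ge-U/4$, this holds because $I_0'\ge1/4$ on $[y,\infty)$. If $y<-U/4$, then $|Z_1-Z_0|\le4g^2/U$ on the event $\{Z_1<y\}$, so $I_1(y)\le I_0(y+4g^2/U)$, and the claim holds again.

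The map $y'-U\mapsto y-U$, extended as an odd function $\Phi$, transports the law of $\omega_0$ to that of $\omega_1$. The latter has density at most $1/(2U)$. Hence $\omega'=\Phi(\omega_0)$ is equimeasurable with $\omega_1$ on $R$, and
\[
\mathbb E|\omega'-\omega_0|^2\le\frac{16}U\int_{-U}^U\Delta(y)^2dy\le\frac{Cg^4}{U^2}.
\]
Since $|R|\le C\kappa$, we conclude that $\int_R|\omega'-\omega_0|^2\le Ca^4/\kappa\le Ch^4$.
\end{proof}

\end{document}
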